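\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}

\newcommand{\N}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\codim}{\operatorname{codim}}

\title[Picard number and Lefschetz defect of log Fano manifolds]{The Picard number and the Lefschetz defect of log Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,D)$ be a complex log Fano manifold whose boundary has $k\geq 1$ components, and let $W$ be their intersection. We prove that $\rho_X\leq\rho_W+k$ and that the Lefschetz defect of $X$ is at most $\max\{k,8\}$. Both bounds are optimal for every $k$. In particular, Casagrande's bound $8$ for Fano manifolds persists with up to eight boundary components, and fails from nine on. We deduce the optimal form of Fujita's bounds for the Picard number of log Fano manifolds and of simple normal crossing Fano varieties, in terms of Fano manifolds of smaller dimension. The first inequality holds more generally for dlt log Fano pairs such that $K_X+D$ is Cartier.
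\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $X$ be a smooth, complex, projective variety of dimension $n$, and let $D=D_1+\dots+D_k$ be a reduced divisor with simple normal crossings. The pair $(X,D)$ is a \emph{log Fano manifold} if $-(K_X+D)$ is ample. Such pairs arise as components of semistable degenerations of Fano manifolds. The intersection $W:=D_1\cap\dots\cap D_k$ is a Fano manifold of dimension $n-k$, possibly a point, which we call the \emph{minimal stratum}.

We are interested in two invariants of $X$. The first is the Picard number $\rho_X$. The second is the \emph{Lefschetz defect}
\[
\delta_X:=\max\{\codim \N_1(E,X)\mid E\subset X\text{ a prime divisor}\},
\]
where $\N_1(E,X)$ is the span of the curves of $E$ in the space $\N_1(X)$ of real one-cycles modulo numerical equivalence. For Fano manifolds, $\delta_X$ is bounded independently of the dimension.

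\begin{thm}[\cite{Cas12}, Theorem 1.1]\label{casagrande}
A Fano manifold $X$ has $\delta_X\leq 8$. If $\delta_X\geq4$, then $X\cong S\times T$, where $S$ is a del Pezzo surface with $\rho_S=\delta_X+1$.
\end{thm}

Less is known when $D\neq0$. Log Fano manifolds form an unbounded family already in dimension two, as one sees from the Hirzebruch surfaces with their negative sections. Maeda \cite{Mae} classified them in dimension three. Loginov and Moraga \cite{LM} showed that $X$ is a generalized Bott tower when $k=n$. In arbitrary dimension, Fujita \cite{Fuj1} proved that $\operatorname{Pic}(X)\to\operatorname{Pic}(D)$ is injective unless $X$ is a $\PP^1$-bundle with section $D$, and deduced that $\rho_X$ is bounded in terms of $n$. His induction adds up the contributions of all the components, and so loses a factor of order $n$ in each dimension. He also reduced the logarithmic Mukai conjecture to the generalized Mukai conjecture, for which see the recent preprint \cite{OAI}. That inequality gives no bound on $\rho_X$ when some rational curve has degree one with respect to $-(K_X+D)$.

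Two problems remain: to find the optimal bound for $\rho_X$, and to decide whether the bound of Theorem \ref{casagrande} survives in the presence of a boundary. Our main result deals with both (see Theorem \ref{main} for a more precise version).

\begin{thm}\label{intro}
Let $(X,D)$ be a log Fano manifold whose boundary has $k\geq1$ components, with minimal stratum $W$. Then:
\begin{enumerate}[(1)]
\item $\rho_X\leq\rho_W+k$;
\item $\delta_X\leq\max\{k,\delta_W\}\leq\max\{k,8\}$;
\item if $\delta_X>\max\{k,3\}$, then $W\cong S\times T$, where $S$ is a del Pezzo surface with $\rho_S\geq\delta_X+1$.
\end{enumerate}
For every $k\geq 1$, each of the bounds $\rho_W+k$ and $\max\{k,8\}$ is attained.
\end{thm}

Thus the Lefschetz defect of log Fano manifolds has no absolute bound. In \S\ref{example} we construct, for every $n\geq2$, a log Fano $n$-fold with $\rho_X=n$ that contains a divisor isomorphic to $\PP^{n-1}$. It is the blow-up of a point. By contrast, a Fano manifold of dimension at least three obtained by blowing up a point has Picard number at most $3$ \cite{BCW}.

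Let $q(n)$ be the largest Picard number of a Fano manifold of dimension $n$, which is finite by \cite{KMM}. One has $q(0)=0$, $q(1)=1$, $q(2)=9$, $q(3)=10$ \cite{MM} and $q(4)=18$ \cite{Cas24}.

\begin{corollary}\label{values}
Consider log Fano manifolds of dimension $n$ with $D\neq0$.
\begin{enumerate}[(1)]
\item Their largest Picard number is $q(n-1)+1$. For $n=2,3,4,5$ it equals $2,10,11,19$.
\item If $\dim W\leq4$, then $\rho_X\leq n+14$.
\item For $n\geq3$, their largest Lefschetz defect is $\max\{8,n-1\}$.
\end{enumerate}
\end{corollary}

It is expected that $q(n)\leq 9n/2$ (see \cite{Deb, Cas08}). We obtain no new bound on $q(n)$ itself. Corollary \ref{values} shows that the expected inequality, if true for Fano manifolds, holds for all log Fano manifolds.

Smoothness is not essential for the first part of Theorem \ref{intro}.

\begin{thm}\label{singular}
Let $(X,D)$ be a projective dlt pair such that $D$ is reduced with $k\geq1$ components and $-(K_X+D)$ is an ample Cartier divisor. Let $W$ be the intersection of the components of $D$. Then $\rho_X\leq\rho_W+k$. If $X$ is $\QQ$-factorial, then also $\delta_X\leq\max\{k,\delta_W\}$.
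\end{thm}

We now outline the paper. Section 2 fixes the notation and collects the facts that we need on strata, on the Minimal Model Program (MMP) and on curves of degree one.

In Section 3 we prove a version of Fujita's theorem for singular pairs. The idea of comparing $\N_1(D,X)$ with $\N_1(X)$ by an MMP is due to Casagrande \cite{Cas12} and Fujita \cite{Fuj1}. We run the MMP in the direction of a class that is trivial on $D$, and we lift a section of $K_X+D$ from the boundary to see that no birational step can meet $D$.

Section 4 is devoted to the main theorem. The point is to descend to the $k$ strata in which $W$ is a divisor. Their curves span $\N_1(X)$, and each of them adds at most one class to those coming from $W$. For a prime divisor $E$ there are then two possibilities. Either these $k$ classes span $\N_1(X)/\N_1(E,X)$, or this quotient is controlled by the divisor $E\cap W$ of $W$.

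Section 5 contains the examples, together with applications to simple normal crossing Fano varieties and to degenerations.

\section{Notation and Preliminaries}

\subsection{Notations and Conventions}
All varieties are complex. For singularities of pairs we follow \cite{KM}. A normal projective variety $X$ is \emph{of Fano type} if there is a klt pair $(X,\Delta)$ with $-(K_X+\Delta)$ ample.

A \emph{contraction} is a surjective morphism with connected fibers between normal projective varieties. It is \emph{of fiber type} if it lowers the dimension. A birational map is \emph{contracting} if its inverse contracts no divisor.

Numerical equivalence of one-cycles is tested against Cartier divisors, and $[C]$ denotes the class of a curve $C$. For a closed subset $Y\subseteq X$, we write $\N_1(Y,X)$ for the image of $\N_1(Y)\to\N_1(X)$. For a point we set $\rho=\delta=0$. Projective bundles parametrize quotients of rank one.

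\subsection{Preliminaries on log Fano pairs}
By a \emph{log Fano pair} we always mean a projective dlt pair $(X,D)$ of positive dimension such that $D=D_1+\dots+D_k$ is reduced and
\[
L:=-(K_X+D)\quad\text{is ample and Cartier.}
\]
In this case $X$ is of Fano type, by \cite[Proposition 2.43]{KM}. For $I\subseteq\{1,\dots,k\}$ we put $D_I:=\bigcap_{i\in I}D_i$, with $D_\emptyset=X$. The next lemma is well known (see \cite{Fuj2} for manifolds).

\begin{lemma}\label{strata}
Let $(X,D)$ be a log Fano pair. Each $D_I$ is non-empty, irreducible and normal, of codimension $|I|$. If $\dim D_I>0$, then $(D_I,\sum_{j\notin I}D_{I\cup\{j\}})$ is a log Fano pair, whose log anticanonical divisor is $L_{|D_I}$.
\end{lemma}

\begin{proof}
We may assume $I\neq\emptyset$. The log canonical centers of $(X,D)$ are the irreducible components of the intersections of the $D_i$. They are normal and have the expected codimension \cite[Theorem 4.16]{Kol}.

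If $Z$ is a union of such centers, then $H^1(X,\mathcal{I}_Z)=0$ because $L$ is ample \cite[Theorem 11.1]{Fjn}. So $Z$ is connected, and any two centers meet. Their intersection is again a union of centers, hence there is one center contained in all the others. At its generic point the pair has simple normal crossings, so only one component of $D_I$ contains it. Thus $D_I$ is non-empty and irreducible.

By adjunction \cite[Theorem 4.19]{Kol}, we have $-L_{|D_I}\sim K_{D_I}+\Delta_I$, where $(D_I,\Delta_I)$ is dlt and its log canonical centers are those of $(X,D)$ strictly contained in $D_I$. The different $\Delta_I$ is an integral divisor because $L$ is Cartier. Hence it is the sum of the centers that have codimension one in $D_I$.
\end{proof}

\subsection{Preliminaries on the MMP and on lines}
We use the MMP with scaling in the following form, which does not require $\QQ$-factoriality. It follows from the finite generation of the Cox ring of a variety of Fano type \cite[Corollary 1.3.2]{BCHM} and the resulting finiteness of ample models \cite{HK}, applied to a small $\QQ$-factorialization. The models are of Fano type by \cite[Lemma 2.8]{PS}.

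\begin{thm}\label{mmp}
Let $X$ be of Fano type. Let $L$ and $M$ be $\QQ$-Cartier $\QQ$-divisors, with $L$ ample and $M$ not pseudo-effective. There are rational numbers $0=t_0<t_1<\dots<t_s$ and contracting birational maps
\[
X=X_1\dashrightarrow X_2\dashrightarrow\cdots\dashrightarrow X_s
\]
between varieties of Fano type with the following properties.
\begin{enumerate}[(1)]
\item The push-forwards $L_i$, $M_i$ of $L$, $M$ to $X_i$ are $\QQ$-Cartier, and $L_i+tM_i$ is ample for $t_{i-1}<t<t_i$.
\item The divisor $L_i+t_iM_i$ is semiample, and defines a contraction $\varphi_i\colon X_i\to Z_i$.
\item For $i<s$ the contraction $\varphi_i$ is birational, and $X_{i+1}$ is the ample model of $M_i$ over $Z_i$.
\item The contraction $\varphi_s$ is of fiber type.
\end{enumerate}
\end{thm}

Let $L$ be an ample Cartier divisor on a projective variety $X$. A \emph{covering family of lines} is an irreducible closed subset $\cH$ of the Chow variety whose members are rational curves of $L$-degree one and cover $X$. Since their degree is one, all members are irreducible and reduced. The following is a standard property of such families (compare \cite[Lemma 4.1]{ACO}).

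\begin{lemma}\label{lines}
Let $\cH$ be a covering family of lines on $X$, of numerical class $[f]$. If a closed subset $Y\subseteq X$ meets every member of $\cH$, then $\N_1(X)=\N_1(Y,X)+\RR[f]$.
\end{lemma}

\begin{proof}
Let $C\subseteq X$ be an irreducible curve that is not a member of $\cH$. Choose an irreducible curve in the universal family that maps onto $C$, and let $B$ be the normalization of its image in $\cH$. Let $\Sigma\to B$ be the normalization of the pulled-back family. The pull-back of $L$ is relatively ample, of degree one on the fibers. So every fiber is irreducible and reduced, and $\Sigma$ is a $\PP^1$-bundle over $B$.

The inverse image of $Y$ in $\Sigma$ contains a curve dominating $B$. This curve and a fiber span $\N_1(\Sigma)$. Since some curve of $\Sigma$ maps onto $C$, we get $[C]\in\N_1(Y,X)+\RR[f]$.
\end{proof}

\section{Contractions that are finite on the boundary}

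\noindent We begin with the observation that keeps the MMP away from $D$.

\begin{lemma}\label{away}
Let $Y$ be a normal projective variety with rational singularities. Let $D$ be a reduced divisor such that $K_Y+D$ is $\QQ$-Cartier, and Cartier in a neighborhood of $D$. Let $\varphi\colon Y\to Z$ be a birational contraction. Assume that $-(K_Y+D)$ is $\varphi$-ample and that $\varphi_{|D}$ is finite. Then $\varphi$ is an isomorphism over a neighborhood of $\varphi(D)$.
\end{lemma}

\begin{proof}
By Zariski's Main Theorem, it is enough to show that every fiber meeting $D$ is a point. Suppose not. As the fibers are connected, there is an irreducible curve $C$, contracted by $\varphi$, that contains a point $p\in D$.

Since $K_Y+D$ is Cartier near $D$, we have an exact sequence
\[
0\to\cO_Y(K_Y)\to\cO_Y(K_Y+D)\to\cO_Y(K_Y+D)_{|D}\to0,
\]
whose last term is a line bundle on $D$. Let $U\subseteq Z$ be an affine neighborhood of $\varphi(p)$. Then $D\cap\varphi^{-1}(U)$ is affine, so on this set the line bundle has a section that does not vanish at $p$.

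Because $Y$ has rational singularities, the Grauert--Riemenschneider theorem on a resolution of $Y$ gives $R^1\varphi_*\cO_Y(K_Y)=0$. Therefore our section lifts to a section $\sigma$ of $\cO_Y(K_Y+D)$ on $\varphi^{-1}(U)$. If $m(K_Y+D)$ is Cartier, then $\sigma^m$ is a section of the corresponding line bundle that does not vanish identically on $C$. Hence $(K_Y+D)\cdot C\geq0$, a contradiction.
\end{proof}

For manifolds, the next statement is contained in Fujita's theorem \cite{Fuj1}.

\begin{proposition}\label{boundary}
Let $(X,D)$ be a log Fano pair with $D\neq0$, and assume that $\N_1(D,X)\neq\N_1(X)$. Then $D$ is irreducible, and $X$ has a covering family of lines whose class $[f]$ satisfies
\[
\N_1(X)=\N_1(D,X)+\RR[f].
\]
\end{proposition}

\begin{proof}
The subspace $\N_1(D,X)$ is defined over $\QQ$. So there is a Cartier divisor $M\not\equiv0$ that has degree zero on all curves of $D$. After possibly changing its sign, we may assume that $M$ is not pseudo-effective. We apply Theorem \ref{mmp} to $L$ and $M$.

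\medskip
\noindent\textbf{\textit{Step 1}}: For every $i$, the map $X\dashrightarrow X_i$ is an open immersion on a neighborhood of $D$. Moreover $\varphi_i$ is finite on $D$, and $L_i$ is $\varphi_i$-ample.

\medskip
Suppose that the first assertion holds for $i$, as it does for $i=1$. We identify $D$ with its image in $X_i$. Then $L_i=-(K_{X_i}+D)$, and this divisor is Cartier near $D$.

The restriction of $L_i+t_iM_i$ to $D$ is numerically equivalent to $L_{|D}$, hence ample. So $\varphi_i$ is finite on $D$. For $t_{i-1}<t<t_i$ we have
\[
(t_i-t)L_i=t_i(L_i+tM_i)-t(L_i+t_iM_i).
\]
The first term on the right is ample and the second is $\varphi_i$-trivial, so $L_i$ is $\varphi_i$-ample.

Let $i<s$. Being of Fano type, $X_i$ has rational singularities. By Lemma \ref{away}, $\varphi_i$ is an isomorphism over a neighborhood of $\varphi_i(D)$. The same then holds for the relative ample model $X_{i+1}\to Z_i$, and this gives the first assertion for $i+1$.

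\medskip
\noindent\textbf{\textit{Step 2}}: The divisor $D$ is irreducible, and the general fiber of $\varphi_s$ is a smooth rational curve of $X$ that has $L$-degree one and meets $D$.

\medskip
Set $n=\dim X$. The contraction $\varphi_s$ is of fiber type and is finite on $D$. Hence $\dim Z_s=n-1$, and every component of $D$ maps onto $Z_s$.

A general fiber $f$ is thus a smooth irreducible curve, and it avoids any given closed subset of codimension at least two in $X_s$. In particular, it lies in the smooth locus, and in the open set where $X_s\dashrightarrow X$ is an open immersion. So we may regard $f$ as a curve of $X$. If $g$ is its genus, then
\[
0<L\cdot f=2-2g-D\cdot f\leq 2-2g-k.
\]
It follows that $g=0$ and $k=D\cdot f=L\cdot f=1$.

\medskip
To conclude, let $\cH$ be the closure of the family of the curves $f$ in the Chow variety of $X$. It is a covering family of lines. Its general member meets $D$, hence so does every member, and Lemma \ref{lines} applies with $Y=D$.
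\end{proof}

\section{Main Theorem on log Fano pairs}

\noindent Let $(X,D)$ be a log Fano pair whose boundary has $k\geq1$ components. Besides $W=D_1\cap\dots\cap D_k$, we consider the strata
\[
W_j:=\bigcap_{i\neq j}D_i,\qquad j=1,\dots,k,
\]
with $W_1=X$ if $k=1$. By Lemma \ref{strata}, each $(W_j,W)$ is a log Fano pair with irreducible boundary.

\begin{lemma}\label{descent}
We have $\N_1(X)=\N_1(W_1,X)+\dots+\N_1(W_k,X)$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=1$ being trivial. If $k\geq2$, then $D$ is reducible, so Proposition \ref{boundary} gives $\N_1(X)=\sum_i\N_1(D_i,X)$. By Lemma \ref{strata}, each $D_i$ carries a log Fano pair with $k-1$ boundary components. By induction, $\N_1(D_i)$ is spanned by the curves of the strata $W_j$ with $j\neq i$.
\end{proof}

Let $J$ be the set of indices $j$ such that $\N_1(W,W_j)\neq\N_1(W_j)$. For $j\in J$, Proposition \ref{boundary} provides a covering family of lines $\cH_j$ on $W_j$. We denote by $[f_j]\in\N_1(X)$ the class of its members.

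\begin{thm}\label{main}
With the above notation, the following hold.
\begin{enumerate}[(1)]
\item $\N_1(X)=\N_1(W,X)+\sum_{j\in J}\RR[f_j]$. In particular, $\codim\N_1(W,X)\leq k$.
\item Let $E\subset X$ be a $\QQ$-Cartier prime divisor, and set $r:=\codim\N_1(E,X)$. If $r>k$, then $E\cap W$ is a non-empty divisor of $W$, and $\N_1(E\cap W,W)$ has codimension at least $r$ in $\N_1(W)$.
\end{enumerate}
\end{thm}

\begin{proof}[\textbf{Proof of (1)}]
For $j\notin J$ we have $\N_1(W_j,X)=\N_1(W,X)$. For $j\in J$, Proposition \ref{boundary} gives $\N_1(W_j,X)=\N_1(W,X)+\RR[f_j]$. Now apply Lemma \ref{descent}.
\end{proof}

\begin{proof}[\textbf{Proof of (2)}]
We assume that $r>k$, and proceed in three steps.

\medskip
\noindent\textbf{\textit{Step 1}}: We have $W\not\subseteq E$, and $E\cdot f_j=0$ for all $j\in J$.

\medskip
If $W\subseteq E$, then $\N_1(W,X)\subseteq\N_1(E,X)$, and (1) gives $r\leq k$. Hence $W\not\subseteq E$. In particular $E$ contains none of the $W_j$. Since $\cH_j$ covers $W_j$, this implies $E\cdot f_j\geq0$ for all $j\in J$.

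Suppose that $E\cdot f_j>0$ for some $j$. Then $E\cap W_j$ meets every member of $\cH_j$. Applying Lemma \ref{lines} on $W_j$, we get
\[
\N_1(W,X)\subseteq\N_1(W_j,X)\subseteq\N_1(E,X)+\RR[f_j].
\]
Together with (1), this yields $\N_1(X)=\N_1(E,X)+\sum_{i\in J}\RR[f_i]$. So again $r\leq k$, a contradiction.

\medskip
\noindent\textbf{\textit{Step 2}}: The set $E\cap W$ is a non-empty divisor of $W$, and $[f_j]\in\N_1(E,X)$ for all $j\in J$.

\medskip
Suppose that $E\cap W=\emptyset$. Then $E$ has degree zero on the curves of $W$, and also on the $f_j$ by Step 1. By (1) we would have $E\equiv0$, which is impossible for a prime divisor on a projective variety. So $E\cap W\neq\emptyset$. It has pure codimension one in $W$, because $E$ is $\QQ$-Cartier and does not contain $W$.

Fix $w\in E\cap W$ and $j\in J$. Some member of $\cH_j$ passes through $w$. This curve is irreducible, it meets $E$, and its intersection number with $E$ is zero. Therefore it is contained in $E$.

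\medskip
\noindent\textbf{\textit{Step 3}}: Conclusion.

\medskip
By Step 2 and (1), we have $\N_1(X)=\N_1(W,X)+\N_1(E,X)$. Hence the natural map
\[
\N_1(W)/\N_1(E\cap W,W)\longrightarrow\N_1(X)/\N_1(E,X)
\]
is surjective, and its source has dimension at least $r$.
\end{proof}

We can now prove the results stated in the Introduction.

\begin{proof}[Proof of Theorem \ref{singular}]
The inequality $\rho_X\leq\rho_W+k$ follows from Theorem \ref{main} (1). Let $X$ be $\QQ$-factorial with $\delta_X>k$, and choose a prime divisor $E$ with $\codim\N_1(E,X)=\delta_X$. By Theorem \ref{main} (2), any irreducible component $E'$ of $E\cap W$ is a prime divisor of $W$ with $\codim\N_1(E',W)\geq\delta_X$. Thus $\delta_W\geq\delta_X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro}]
Here $W$ is a Fano manifold or a point. So (1), (2) and (3) follow from Theorems \ref{singular} and \ref{casagrande}.

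For sharpness, take a Fano manifold $W$ and put $X=W\times(\PP^1)^k$. Let $D_i$ be a fiber of the projection to the $i$-th copy of $\PP^1$. Then $(X,D)$ is a log Fano manifold with $\rho_X=\rho_W+k$. If $W$ is a del Pezzo surface with $\rho_W=9$, the inverse image of an irreducible curve of $W$ shows that $\delta_X\geq8$. This settles the bound $\max\{k,8\}$ for $k\leq8$. An example with $\delta_X=k$, for every $k$, is given in \S\ref{example}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{values}]
Taking products with $\PP^1$ shows that $q(m+1)\geq q(m)+1$. Hence
\[
\rho_X\leq q(n-k)+k\leq q(n-1)+1,
\]
and equality holds for a suitable $W\times\PP^1$. This proves (1). For (2), note that $q(m)-m\leq14$ when $m\leq4$.

For (3), the upper bound follows from Theorem \ref{intro} if $k\leq n-1$. If $k=n$, then $\delta_X\leq\rho_X-1\leq n-1$. The value $n-1$ is attained in \S\ref{example}. The value $8$ is attained by $S\times\PP^{n-2}$, where $S$ is a del Pezzo surface with $\rho_S=9$ and the boundary is the inverse image of a hyperplane.
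\end{proof}

\section{Related results and Examples}

\subsection{Log Fano manifolds with large Lefschetz defect}\label{example}
Fix $k\geq1$. Let $B=(\PP^1)^{k-1}$ and $A=\cO_B(1,\dots,1)$, and consider
\[
\pi\colon P:=\PP_B(\cO\oplus\cO\oplus A)\longrightarrow B.
\]
We denote by $\xi$ the tautological class, and we write $A$ also for $\pi^*A$. Then $\dim P=k+1$ and $-K_P=3\xi+A$. The three summands give sections $x_0,x_1$ of $\xi$ and a section $y$ of $\xi-A$.

Choose a point $b\in B$. Put $\Delta_1=\{y=0\}$, and let $\Delta_2,\dots,\Delta_k$ be the inverse images of the $k-1$ coordinate divisors of $B$ through $b$. The divisor $\Delta=\sum_i\Delta_i$ has simple normal crossings, and $\Delta\sim\xi$.

Let $p$ be the point of $\pi^{-1}(b)$ where $x_0=x_1=0$. It lies on $\Delta_2,\dots,\Delta_k$ but not on $\Delta_1$. Let $X\to P$ be the blow-up of $p$, with exceptional divisor $E\cong\PP^k$, and let $D$ be the strict transform of $\Delta$. Then $D$ has simple normal crossings and $k$ components. Omitting pull-backs, we have $K_X=K_P+kE$ and $D=\Delta-(k-1)E$. Therefore
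\[
-(K_X+D)=2\xi+A-E=(\xi-E)+(\xi+A).
\]

We check that this class is ample. Consider the sections $x_0$, $x_1$ and $y\cdot\pi^*a$ of $\xi$, where $a\in H^0(B,A)$ vanishes at $b$. The locus $x_0=x_1=0$ is a section of $\pi$ on which $y$ has no zeros, and $A$ is very ample on $B$. So these sections cut out the reduced point $p$, and $\xi-E$ is base point free on $X$. It is positive on the curves of $E$, while $\xi+A$ is the pull-back of an ample class on $P$. Their sum is semiample and positive on every curve, hence ample.

Thus $(X,D)$ is a log Fano manifold of dimension $k+1$, with minimal stratum $W\cong\PP^1$. Since $\dim\N_1(E,X)=1$, we obtain
\[
\rho_X=k+1=\rho_W+k,\qquad \delta_X=k.
\]

\subsection{Two limits of the main theorem}
In Theorem \ref{intro} (3), one cannot replace $W$ by $X$. Let $S$ be a del Pezzo surface with $\rho_S=9$, and let $X=\PP_S(\cO\oplus\cO(-K_S))$, with tautological class $\xi$. Take for $D$ the negative section, so that $D\sim\xi+K_S$. Then $-K_X=2\xi$, and $-(K_X+D)=\xi-K_S$ is ample. The inverse image of an irreducible curve of $S$ shows that $\delta_X=8$. However, $K_X$ is trivial on $D$, so $X$ is not the product of a del Pezzo surface with a curve.

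In Theorem \ref{singular}, it is not enough that $K_X+D$ be $\QQ$-Cartier. Let $N\geq3$ and let $p>N^2$ be a prime. The vectors $w_i=(i,p-i^2)$, for $i=1,\dots,N$, are primitive and lie on a strictly concave, decreasing arc. Hence the polygon
\[
\{u\in\RR^2\mid u_1\geq0,\ u_2\geq0,\ \langle u,w_i\rangle\leq1\text{ for all }i\}
\]
has $N+2$ edges. Let $X$ be the toric surface of its normal fan, and let $D_1$, $D_2$ be the invariant curves given by the two edges through the origin. The pair $(X,D_1+D_2)$ is dlt, and $-(K_X+D_1+D_2)$ is the ample $\QQ$-Cartier divisor associated with the polygon. Here $W$ is a point and $k=2$, but $\rho_X=N$.

\subsection{Simple normal crossing Fano varieties}
A \emph{simple normal crossing Fano variety} is a connected projective variety $Y=Y_1\cup\dots\cup Y_m$, with smooth components crossing normally, such that $\omega_Y^{-1}$ is ample. By adjunction, each $Y_i$ is a log Fano manifold, whose boundary is cut out by the other components. See \cite{Fuj2, Log} for these varieties and their role in degenerations.

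We recall why all the components meet. The connected components of $Y_i\cap Y_j$ are boundary components of $Y_i$, so by Lemma \ref{strata} there is at most one. By the same lemma, two components of $Y$ that both meet $Y_i$ also meet each other. As $Y$ is connected, any two of its components meet. Applying the lemma once more, we see that every intersection of components is non-empty and irreducible.

\begin{proposition}\label{snc}
Let $Y$ be a simple normal crossing Fano variety of dimension $n$ with $m\geq2$ components, and let $W$ be their intersection. Then
\[
\rho_Y\leq b_2(Y)\leq\rho_W+m.
\]
The largest Picard number of such a variety is $q(n-1)+2$.
\end{proposition}

\begin{proof}
Every intersection of components is smooth and of Fano type, or a point. So its first Betti number is zero, and its second real homology group coincides with its space $\N_1$. Moreover, the dual complex of $Y$ is a simplex. The Mayer--Vietoris spectral sequence then shows that $\bigoplus_i\N_1(Y_i)\to H_2(Y,\RR)$ is surjective.

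Set $W_j=\bigcap_{i\neq j}Y_i$ for $j=1,\dots,m$. By Lemma \ref{descent}, $\N_1(Y_i)$ is spanned by the curves of the $W_j$ with $j\neq i$. By Proposition \ref{boundary}, $\N_1(W,W_j)$ has codimension at most one in $\N_1(W_j)$. Hence $H_2(Y,\RR)$ is spanned by the image of $\N_1(W)$ and at most $m$ further classes.

Since $\dim W=n-m+1$, we get $\rho_Y\leq q(n-m+1)+m\leq q(n-1)+2$. Equality holds for the product of a suitable Fano manifold with a pair of distinct lines in $\PP^2$.
\end{proof}

Consequently, the best constant that bounds the Picard numbers of all log Fano manifolds and all simple normal crossing Fano varieties of dimension $n$, whose existence was proved in \cite{Fuj1}, is $\max\{q(n),\,q(n-1)+2\}$.

\begin{corollary}
Let $\mathcal{X}$ be a manifold with a projective morphism to a disc, smooth outside the origin. Assume that the general fiber $F$ is a Fano manifold, and that the central fiber $Y$ is a reduced, simple normal crossing Fano variety with $m\geq2$ components. If $W$ is the intersection of these components, then $\rho_F\leq\rho_W+1$.
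\end{corollary}

\begin{proof}
We may assume $\dim F\geq2$. The monodromy on $H^2(F,\QQ)$ is unipotent, because the degeneration is semistable. It preserves the integral lattice, the class $-K_F$, and the Hodge form on the primitive classes, which is definite since $H^{2,0}(F)=0$. So it has finite order, and is therefore trivial.

By the local invariant cycle theorem \cite{Cle}, the map $H^2(Y,\QQ)\cong H^2(\mathcal{X},\QQ)\to H^2(F,\QQ)$ is surjective. Its kernel contains the classes of the components of $Y$, which span a subspace of dimension $m-1$ by Zariski's lemma. Proposition \ref{snc} now gives $\rho_F\leq b_2(Y)-(m-1)\leq\rho_W+1$.
\end{proof}

\end{document}
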